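\documentclass[12pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}
\tikzset{midarr/.style={decoration={markings,mark=at position .55 with {\arrow{>}}},postaction={decorate}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\wri}{\operatorname{wr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathrm{N}}
\newcommand{\cS}{\mathrm{S}}
\newcommand{\cW}{\mathrm{W}}
\newcommand{\cE}{\mathrm{E}}

\begin{document}
\title[A determinant approach to MOY graphs]{A determinant approach to the Alexander polynomial of MOY graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
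Bao and Wu used a Kauffman state sum to define a normalized Alexander polynomial of framed trivalent MOY graphs. They proved that it is invariant under framed ambient isotopy and that ten MOY-type relations characterize it. We give short proofs of both theorems. We identify the state sum, including its sign and its power of $t$, with a principal minor of a matrix indexed by the arcs of the diagram. The invariance and the relations follow by eliminating unknowns, and the characterization follows from Euler's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
An MOY graph, named after Murakami--Ohtsuki--Yamada \cite{MOY}, is an oriented spatial graph whose edges carry non-negative integers that are conserved at the vertices. Bao and Wu \cite{BW} attach a Kauffman state sum $\langle D,c\rangle$ to a diagram $D$ with coloring $c$. For a framed trivalent graph $\mathbb G$ they normalize it to a rational function $\Delta_{(\mathbb G,c)}(t)$. The definitions are recalled in Section 2. This paper reproves their two main theorems by a shorter route. The first concerns invariance.

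\begin{theo}[{\cite[Theorem 1.1]{BW}}]\label{main1}
Let $\mathbb G$ be a framed trivalent MOY graph with a non-trivial coloring $c$, in which the color $0$ is allowed. Then $\Delta_{(\mathbb G,c)}(t)$ is independent of the base point and of the diagram, and is invariant under framed ambient isotopy.
\end{theo}

The original proof compares the states before and after each Reidemeister move. It depends on the freedom to move the base point. That in turn needs a skein reduction to plane diagrams and a sign lemma, proved with the Clock Theorem and three kinds of surgery on diagrams. We replace these steps by a formula of the shape
\[
\langle D,c\rangle=(\text{explicit factor})\cdot\det L_a .
\]
Here $L$ has one row and one column for each arc of $D$, and $L_a$ omits the row and column of the arc carrying the base point. Since rows and columns have the same index set, no signs of permutations have to be tracked. Independence of the base point becomes a statement about the adjugate of $L$. Each move is then checked in a few lines, for all orientations at once.

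The second theorem concerns the relations (i)--(x) listed in Section 4.

\begin{theo}[{\cite[Theorem 1.2]{BW}}]\label{main2}
For positive colorings, $\Delta_{(\mathbb G,c)}(t)$ satisfies the MOY-type relations (i)--(x). It is the only function of positively colored framed trivalent diagrams, taken up to planar isotopy, that satisfies them. The relations therefore give a graphical definition of the Alexander polynomial of a link.
\end{theo}

In our proof each relation reduces to at most two scalar identities. For uniqueness, \cite{BW} reduces to the colors $1$ and $2$ and then appeals to an argument of Grant \cite{Gr}, which derives Reidemeister invariance from the relations. We instead find a removable face directly. The relations are used only with the orientations displayed in \cite{BW}.

Apart from elementary linear algebra and topology, the only result we quote is Kauffman's Reidemeister theorem for spatial graphs \cite{K2}. No lemma of \cite{BW} is used.

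\subsection{Relation with existing work}
Several ingredients have known sources.
\begin{itemize}
\item For links, $L$ is a form of the classical Wirtinger--Burau matrix. Lin--Tian--Wang \cite{LTW} interpret it as a random walk. Bar-Natan--van der Veen \cite{BV} normalize its determinant for long knots by the rotation number and the writhe.
\item The last step of Lemma \ref{trees} is the planar duality behind Temperley's bijection \cite{KPW} and Kauffman's correspondence between states and trails \cite{K1}. Spanning tree models for MOY graphs appear in \cite{BW2} for $t=1$ and in \cite{LW} for plane graphs. Our interpolation argument treats crossings and vertices together, for all $t$.
\item Formula \eqref{rot} is a version of Viro's formula for the rotation number. Bao and Wu \cite{BW3} extend that formula to graphs and use it to normalize a multi-variable state sum.
\item Bao \cite{Bao} identified $\Delta_{(\mathbb G,c)}(t)$, for positive colorings, with Viro's $\mathfrak{gl}(1|1)$-invariant \cite{Vi}, by means of the MOY-type relations. Lemma \ref{line} is an elementary counterpart of the fact that the corresponding morphism spaces with four ends have dimension two. Enugandla \cite{En} uses this fact to reduce upward $\mathfrak{gl}(1|1)$ webs face by face.
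\item The first step of our uniqueness proof adapts the move in Vogel's braiding algorithm \cite{Vo}.
\end{itemize}

\subsection{Organization of the paper}
Section 2 recalls the state sum and converts it into a determinant. Section 3 proves Theorem \ref{main1}, and Section 4 proves Theorem \ref{main2}.

\section{The Kauffman state sum as a determinant}

We work over $\mathbb Q(t^{1/4})$ and write $[k]=(t^{k/2}-t^{-k/2})/(t^{1/2}-t^{-1/2})$.

\subsection{MOY graphs and the state sum}
The definitions in this subsection are those of \cite{BW}.

An \emph{MOY diagram} $D\subset\mathbb R^2$ is a diagram of a finite oriented graph, possibly with vertex-free circles, in which the incoming edges at each vertex are consecutive. It carries a coloring $c\colon E\to\mathbb Z_{\ge0}$, not identically zero. At each vertex $v$ the colors of the \emph{inputs} (incoming edges) and of the \emph{outputs} (outgoing edges) have the same sum $c_v$. We draw vertices and crossings with all edges pointing upward, and list inputs and outputs from left to right.

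Each region $R$ of $D$ has an \emph{index} $n(R)$. The unbounded region has index $0$, and the index on the left of an edge $e$ exceeds the index on its right by $c(e)$.

Draw a small circle around each vertex. Its interior is a \emph{circle region}, and its intersections with the inputs are \emph{circle crossings}. An ordinary crossing has four corners $\cS,\cW,\cE,\cN$, named by the compass. A circle crossing has corners $\cW,\cE$ outside the circle and $\cN$ inside it. The corners have the following weights.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
 &\cS&\cW&\cE&\cN\\\hline
\text{positive crossing, upper strand of color }i&1&t^{-i}&1&-t^{-i}\\
\text{negative crossing, upper strand of color }i&1&1&t^{i}&-t^{i}\\
\text{circle crossing on an edge of color }i& &t^{-i/2}&t^{i/2}&t^{-i/2}-t^{i/2}
\end{array}
\]

\begin{defn}
Put a base point on an edge of non-zero color. Mark the regions on its left and right, and let $n_l,n_r$ be their indices. A \emph{state} chooses a corner at every ordinary and circle crossing, so that each unmarked region, circle regions included, is used once and no marked region is used. Its weight is the product of the weights of these corners. For connected $D$, set
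\[
\langle D,c\rangle=\frac1{t^{n_r}-t^{n_l}}\sum_{\text{states }s}\operatorname{weight}(s).
\]
For disconnected $D$, set $\langle D,c\rangle=0$.
\end{defn}

The \emph{cable} of $D$ is obtained by replacing each edge $e$ with $c(e)$ parallel strands, joined without crossings at the vertices. Its oriented smoothing consists of the \emph{Seifert circles} of $D$. Let $\rho(D)$ be the number of counterclockwise Seifert circles minus the number of clockwise ones. This is the total rotation number of the cable, and $t^{\rho(D)/2}$ is the curliness of \cite{BW}.

A \emph{framing} is a compact surface in $S^3$ that contains the graph as a deformation retract. A framed diagram $\mathbb D$ records it by half twists added to the blackboard framing. Two positive half twists are isotopic to a positive curl. Let $h(e)$ be the signed number of half twists on $e$, and put $\mathcal F(\mathbb D)=t^{-\frac14\sum_e c(e)h(e)}$.

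\begin{defn}
Let $V$ be the set of vertices. The \emph{normalized Alexander polynomial} of a framed trivalent diagram is
\[
\Delta_{(\mathbb D,c)}(t)=\mathcal F(\mathbb D)\,Z(D),\qquad\text{where}\quad
Z(D)=\frac{t^{\rho(D)/2}\,\langle D,c\rangle}{(t^{-1/2}-t^{1/2})^{|V|-1}} .
\]
\end{defn}

If some $c_v$ is $0$, then no corner of non-zero weight lies in the circle region of $v$, so the state sum vanishes on every diagram of the graph. From now on we assume that all $c_v>0$. Individual edges may still have color $0$.

\subsection{The arc matrix}
The \emph{nodes} of $D$ are its vertices, its ordinary crossings, and any finite set of auxiliary points on the edges, with at least one node on each circle. They cut $D$ into \emph{arcs}. For an arc $a$ with indices $n_l$ and $n_r$ on its left and right, put
\[
w(a)=t^{-n_l}-t^{-n_r}.
\]
This is non-zero exactly when $c(a)\ne0$. Attach to $a$ an unknown \emph{value} $u_a$ and the affine map
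\[
g_a(z)=u_a+t^{c(a)}(z-u_a).
\]
At each node we express the values of the outputs in terms of those of the inputs.
\begin{enumerate}
\item At an auxiliary point, the value does not change.
\item At a vertex with inputs $b_1,\dots,b_r$, every output has the value $\sum_k\lambda_ku_{b_k}$, where $\lambda_k=w(b_k)/\sum_lw(b_l)$. The denominator is non-zero because $c_v>0$. The $\lambda_k$ depend only on the colors of the inputs.
\item At a crossing, the lower strand keeps its value; let $g$ be its affine map. The values of the upper strand on the left and right of the lower strand satisfy $u_{\rm left}=g(u_{\rm right})$.
\end{enumerate}
Explicitly, if the lower strand has color $j$, rule (3) multiplies the column of inputs by
\begin{equation}\label{pq}
\begin{pmatrix}1-p&p\\q&1-q\end{pmatrix},\qquad
(p,q)=\begin{cases}(1,t^{-j})&\text{at a positive crossing,}\\(t^{j},1)&\text{at a negative crossing.}\end{cases}
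\end{equation}
There is one equation for each arc, so the system has the form $u=Pu$. The \emph{arc matrix} is $L=I-P$. We write $L_a$ for $L$ with row $a$ and column $a$ removed.

\begin{lemma}\label{node}
If the equations hold at a node with inputs $b_1,\dots,b_r$ and outputs $a_1,\dots,a_{r'}$, then
\[
g_{b_1}\cdots g_{b_r}=g_{a_1}\cdots g_{a_{r'}}\qquad\text{and}\qquad
\sum_k w(b_k)u_{b_k}=\sum_k w(a_k)u_{a_k}.
\]
\end{lemma}

\begin{proof}
Let $n$ be the index on the left of the node. Then
\[
g_{b_1}\cdots g_{b_r}(z)=t^{\sum c(b_k)}z+t^n\sum_k w(b_k)u_{b_k},
\]
and similarly for the outputs, so the two identities are equivalent. At a vertex or an auxiliary point the second one holds, since $\sum w(b_k)$ and $\sum w(a_k)$ telescope to the same value. At a crossing the first one holds, since (3) gives $g_{\rm left}\,g=g\,g_{\rm right}$.
\end{proof}

Constant values solve the system, so $L\one=0$. Summing the second identity over all nodes gives $w^TL=0$. The adjugate of $L$ is either zero or has its columns in $\ker L=\langle\one\rangle$ and its rows in $\langle w^T\rangle$. Hence it equals $\kappa(D)\,\one w^T$ for a scalar $\kappa(D)$, and
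\begin{equation}\label{kappa}
\det L_a=\kappa(D)\,w(a)\qquad\text{for every arc }a.
\end{equation}
If $D$ is disconnected, then $L$ is a direct sum of at least two singular blocks, so $\kappa(D)=0$.

\subsection{The determinant formula}
We use the following fact twice. If $M$ ranges over a linear space of matrices of rank at most one, then $\det(M_0+M)$ is an affine function of $M$. Indeed, all minors of $M$ of size at least two vanish.

\begin{lemma}\label{trees}
Let $D$ be connected, with base point on the arc $a$. Form $L$ using arbitrary parameters $(p,q)$ at each crossing and arbitrary $\lambda_k$ with $\sum\lambda_k=1$ at each vertex. Let $\Sigma$ be the sum of the weights of all states, computed with the corner weights
\[
(\cS,\cW,\cE,\cN)=(1,p,q,1-p-q),\qquad (\cW,\cE,\cN)=(1,1,\lambda_k)
\]
at an ordinary crossing and at the $k$-th circle crossing of a vertex, respectively. Then $\Sigma=\det L_a$.
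\end{lemma}

\begin{proof}
Both sides are affine in the parameters of any one node. For $\Sigma$, this is because a state uses one corner at each crossing and one $\cN$ corner at each vertex. For $\det L_a$, varying $(p,q)$ adds a block whose rows are multiples of $(1,-1)$, and varying the $\lambda_k$ adds a block with equal rows. So we may assume that each $(p,q)$ is $(0,0)$, $(1,0)$ or $(0,1)$, and that at each vertex one $\lambda_k$ is $1$ and the others are $0$.

Now each equation copies the value of an arc from a single arc, its \emph{parent}. If every arc descends from $a$, then $L_a$ is unitriangular when the arcs are ordered by generation, and $\det L_a=1$. Otherwise some cycle of parents avoids $a$. The rows of that cycle add up to zero, and $\det L_a=0$.

To compute $\Sigma$, smooth each crossing with $(p,q)=(0,0)$. At all other nodes, cut a small gap in each input that is not a parent. Every arc now starts at the end of its parent, so we obtain a plane graph $Y$ consisting of disjoint circles with trees attached. Each smoothing or gap opens a \emph{passage} between two corners, and these are exactly the corners of non-zero weight still available:
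\begin{itemize}
\item For $(p,q)=(0,0)$, $(1,0)$, $(0,1)$, the passage joins $\cS$ to $\cN$, $\cW$, $\cE$, respectively.
\item At a vertex, the circle region must be used by the input with $\lambda_k=1$. On every other input the passage joins $\cW$ to $\cE$.
\end{itemize}
Thus $\Sigma$ counts the bijections from the passages to the unmarked regions of $D$ that send each passage to one of its ends.

The regions of $D$ in $S^2$ are disks, and the components of $S^2\setminus Y$ are unions of regions and passages. At least two components are disks. In such a component the regions and passages form a tree, so there is one more region than there are passages. If a bijection exists, each of these disks therefore contains exactly one marked region. Then $a$ lies on a circle of $Y$ that bounds a complementary disk on each side, so this is the only circle. Equivalently, every arc descends from $a$.

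Conversely, in that case we have two trees, each rooted at a marked region. There is exactly one bijection, which sends every passage to its end farther from the root. Hence $\Sigma=\det L_a$.
\end{proof}

A \emph{sink corner} is a corner between two consecutive inputs of a vertex or an ordinary crossing. A \emph{source corner} lies between two consecutive outputs. The two kinds alternate along the boundary of a region $R$. Let $\sigma(R)$ be the number of sink corners of $R$. For connected $D$ we have
\begin{equation}\label{rot}
\rho(D)=\sum_R\bigl(1-\sigma(R)\bigr)n(R).
\end{equation}
To see this, make all arcs at each node tangent to one direction, and let $\alpha(b)$ be the turning angle of the arc $b$. Then $2\pi\rho(D)=\sum_b c(b)\alpha(b)$. The boundary of a bounded region $R$ has $2\sigma(R)$ cusps. By the theorem of turning tangents, $\sum\pm\alpha(b)=2\pi(1-\sigma(R))$, where the sum runs along this boundary and the sign is $+$ when $R$ is on the left of $b$. Multiplying by $n(R)$ and summing over $R$ gives \eqref{rot}.

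\begin{prop}\label{formula}
For every base point and every choice of auxiliary points,
\begin{equation}\label{Z}
Z(D)=(t^{-1/2}-t^{1/2})\;t^{-\rho(D)/2}\;\kappa(D)\prod_{v\in V}[c_v].
\end{equation}
In particular, $\langle D,c\rangle$ does not depend on the base point, and $\kappa(D)$ does not depend on the auxiliary points.
\end{prop}

\begin{proof}
Both sides vanish if $D$ is disconnected, so let $D$ be connected. For each region $R$ other than a circle region, multiply the weights of its corners by $t^{n(R)}$. This multiplies the weight of every state by $t^{\sum_Rn(R)-n_l-n_r}$.

By the table, the new weights at an ordinary crossing are $t^{n(\cS)}(1,p,q,1-p-q)$, with $(p,q)$ as in \eqref{pq}.

At a vertex $v$, let $n_0,\dots,n_r$ be the indices beside and between the inputs, from left to right. The new weights at the $k$-th circle crossing are $t^{(n_{k-1}+n_k)/2}(1,1,w(b_k))$, and $w(b_k)=(t^{-n_0}-t^{-n_r})\lambda_k$. Each state uses one $\cN$ corner at $v$. Compared with Lemma \ref{trees}, the vertex therefore contributes the factor
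\[
(t^{-n_0}-t^{-n_r})\prod_{k=1}^r t^{(n_{k-1}+n_k)/2}=(t^{-c_v/2}-t^{c_v/2})\,t^{n_1+\dots+n_{r-1}}.
\]

Altogether we collect $t^{n(R)}$ once for each sink corner of $R$. Let $a$ be the arc carrying the base point, so that $t^{n_r}-t^{n_l}=t^{n_l+n_r}w(a)$. Lemma \ref{trees} gives
\[
\langle D,c\rangle=t^{\sum_R(\sigma(R)-1)n(R)}\;\frac{\det L_a}{w(a)}\;\prod_v(t^{-c_v/2}-t^{c_v/2}).
\]
Now apply \eqref{kappa} and \eqref{rot}.
\end{proof}

\section{Invariance of the Alexander polynomial}

\subsection{Reidemeister moves}
Let $T$ be the tangle formed by the part of $D$ in a disk. Put an auxiliary point wherever an edge leaves the disk. The arcs starting at these points are the \emph{exits}, the arcs entering the disk are the \emph{entrances}, and the arcs contained in it are \emph{interior}. Let $d(T)$ be the principal minor of $L$ on the interior arcs.

If $d(T)\ne0$, the equations in the disk determine the interior values. They then express the exits in terms of the entrances by a \emph{transfer matrix} $P_T$. For a non-interior arc $a$, taking the Schur complement gives
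\begin{equation}\label{schur}
\det L_a=d(T)\,\det L'_a ,
\end{equation}
where $L'$ is formed by treating $T$ as a single node with matrix $P_T$. In all our applications some non-interior arc $a$ has non-zero color, and $w(a)$ depends only on the diagram outside the disk. So $\kappa(D)$ depends on $T$ only through $d(T)$ and $P_T$.

We use the following moves, with all orientations. Moves I, II and III are the classical ones. Move IV passes a strand over or under a vertex. Move V twists two adjacent inputs, or two adjacent outputs, of a vertex.

\begin{prop}\label{moves}
The function $Z$ is invariant under moves II--V. Adding a curl of sign $\varepsilon$ to an edge of color $i$ multiplies it by $t^{-\varepsilon i/2}$.
\end{prop}

\begin{proof}
Moves II--IV change the cable by a regular homotopy. Move V inserts a braid in the cable, which disappears on smoothing. So these moves preserve $\rho$. In each of their tangles the values can be computed one after another, following the orientation and treating lower strands before upper ones. The interior block of $L$ is thus unitriangular, and $d(T)=1$. It remains to compare transfer matrices.

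\emph{Move II.} The value of the upper strand is transformed by a map $g^{\pm1}$ and then by its inverse.

\emph{Move III, and move IV over a vertex.} A top strand passes over a node, and it does not affect the values beneath it. Its own value is transformed by a product of maps $g_b^{\pm1}$, one for each arc $b$ that it crosses. The products for the two routes around the node agree by Lemma \ref{node}.

\emph{Move IV under a vertex.} The lower strand has a constant value; let $g$ be its map. Change variables by applying $g$ to all values on the right of this strand. The crossing equations then say that values do not change. The vertex equation keeps its form because $\sum\lambda_k=1$. The resulting system is the same whichever side the vertex lies on.

\emph{Move V.} A crossing between two inputs preserves $\sum w(b)u_b$ by Lemma \ref{node}, so it preserves the output value of the vertex. Two outputs have equal values, and a crossing leaves equal values unchanged.

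\emph{Move I.} Here $P_T=(1)$, since constants are solutions. If the strand passes under first, then $d(T)=1$ and $\rho$ changes by $\varepsilon i$. If it passes over first, then $\rho$ changes by $-\varepsilon i$. The equation of the small loop is then $u=t^{-\varepsilon i}u_{\rm in}+(1-t^{-\varepsilon i})u$, so $d(T)=t^{-\varepsilon i}$. In both cases \eqref{Z} is multiplied by $t^{-\varepsilon i/2}$.
\end{proof}

\begin{rem}
Nothing so far requires trivalence. For vertices of any valence, we recover the fact that $\langle D,c\rangle$ is invariant under moves I--V up to a power of $t$.
\end{rem}

\subsection{The framing}
Kauffman's theorem \cite{K2} states that diagrams of ambient isotopic spatial graphs are related by planar isotopies, moves I--IV, and twists of two adjacent edges at a vertex.

For our trivalent graphs, a twist of an input with an output follows from moves I--V. Indeed, one of the two twisted edges, say $e$, points the same way as the third edge (both in or both out). Use move V to twist $e$ with that edge, close to the vertex, so that $e$ is on top at both crossings or underneath at both. Move IV carries this part of $e$ across the vertex and leaves a curl, which move I removes.

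\begin{proof}[Proof of Theorem \ref{main1}]
Independence of the base point is part of Proposition \ref{formula}.

Write $c$ as a sum of simple directed cycles $\gamma_1,\dots,\gamma_M$ of the abstract graph, with repetitions allowed. This is possible because $c$ is balanced: follow edges of positive color until a cycle closes, subtract it, and repeat. Each $\gamma_k$ is a knot, and we let $\wri(\gamma_k)$ be its writhe in $D$.

Moves II--IV preserve these writhes. So does move V, since a simple directed cycle uses at most one input and one output of a vertex. A curl of sign $\varepsilon$ on an edge of color $i$ adds $\varepsilon i$ to their sum. By Proposition \ref{moves},
\[
Z(D)\,t^{\frac12\sum_k\wri(\gamma_k)}
\]
is an invariant of ambient isotopy.

A neighborhood of $\gamma_k$ in the framing surface is an annulus or a M\"obius band. Orient its boundary parallel to $\gamma_k$, and let $f_k$ be the linking number of this boundary with $\gamma_k$. Then $f_k$ is an invariant of framed ambient isotopy, and counting crossings gives $f_k=2\wri(\gamma_k)+\sum_{e\subset\gamma_k}h(e)$. Therefore
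\[
\Delta_{(\mathbb D,c)}(t)=t^{-\frac14\sum_kf_k}\cdot Z(D)\,t^{\frac12\sum_k\wri(\gamma_k)}
\]
is a product of two invariants.
\end{proof}

\section{MOY-type relations}

\subsection{The relations}
A trivalent vertex is a \emph{merge} if it has two inputs and a \emph{split} if it has two outputs. Figure \ref{tangles} names the tangles that we need. Those in the top row have entrances of colors $i$ and $j$.
\begin{itemize}
\item $X^+$ and $X^-$ are the positive and negative crossings.
\item $H_r$ has a rung of color $|r|$, running right to left if $r\ge0$ and left to right if $r\le0$.
\item $B$ is a merge followed by a split, with the exit colors required by the context.
\item $Q_{k,l}$ is $H_k$ followed by $H_{-l}$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.85,every node/.style={font=\small}]
\begin{scope}
\draw[->] (0,0) node[below]{$i$} -- (1.4,2) node[above]{$i$};
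\draw (1.4,0) node[below]{$j$} -- (.84,.8);
\draw[->] (.56,1.2) -- (0,2) node[above]{$j$};
\node at (.7,-1) {$X^+$};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw[->] (0,0) node[below]{$i$} -- (0,2) node[above]{$i+r$};
\draw[->] (1.4,0) node[below]{$j$} -- (1.4,2) node[above]{$j-r$};
\draw[midarr] (1.4,.6) -- node[above]{$r$} (0,1.4);
\node at (.7,-1) {$H_r\ (r\ge0)$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw[midarr] (0,0) node[below]{$i$} -- (.7,.6);
\draw[midarr] (1.4,0) node[below]{$j$} -- (.7,.6);
\draw[midarr] (.7,.6) -- node[right]{$i+j$} (.7,1.4);
\draw[->] (.7,1.4) -- (0,2);
\draw[->] (.7,1.4) -- (1.4,2);
\node at (.7,-1) {$B$};
\end{scope}
\begin{scope}[xshift=11.4cm]
\draw[->] (0,0) node[below]{$i$} -- node[left]{$i+k$} (0,2);
\draw[->] (1.4,0) node[below]{$j$} -- node[right]{$j-k$} (1.4,2);
\draw[midarr] (1.4,.35) -- node[below]{$k$} (0,.7);
\draw[midarr] (0,1.3) -- node[above]{$l$} (1.4,1.65);
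\node at (.7,-1) {$Q_{k,l}$};
\end{scope}
\begin{scope}[xshift=1.4cm,yshift=-4cm]
\draw[midarr] (-.6,-.6) node[left]{$j$} -- (0,0);
\draw[midarr] (0,0) -- node[below]{$i+j$} (1.4,0);
\draw[->] (1.4,0) -- (2,-.6) node[right]{$i$};
\draw[midarr] (1.4,0) -- node[right]{$j$} (1.4,1.2);
\draw[midarr] (2,1.8) node[right]{$i$} -- (1.4,1.2);
\draw[midarr] (1.4,1.2) -- node[above]{$i+j$} (0,1.2);
\draw[->] (0,1.2) -- (-.6,1.8) node[left]{$j$};
\draw[midarr] (0,1.2) -- node[left]{$i$} (0,0);
\node at (.7,-1.3) {$A_2$};
\end{scope}
\begin{scope}[xshift=6cm,yshift=-4cm]
\draw[midarr] (-.4,-.6) node[left]{$j$} -- (.7,0);
\draw[->] (.7,0) -- (1.8,-.6) node[right]{$i$};
\draw[midarr] (1.8,1.8) node[right]{$i$} -- (.7,1.2);
\draw[->] (.7,1.2) -- (-.4,1.8) node[left]{$j$};
\draw[midarr] (.7,1.2) -- node[right]{$i-j$} (.7,0);
\node at (.7,-1.3) {$A_1$};
\end{scope}
\begin{scope}[xshift=10.4cm,yshift=-4cm]
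\draw[->] (0,-.6) -- node[left]{$j$} (0,1.8);
\draw[->] (1.4,1.8) -- node[right]{$i$} (1.4,-.6);
\node at (.7,-1.3) {$A_0$};
\end{scope}
\end{tikzpicture}
\caption{The tangles in relations (iv), (vii) and (ix).}\label{tangles}
\end{figure}

We write $(T)$ for the value of $\Delta$ on a diagram containing $T$. The diagrams in one relation agree outside the tangle, and all ends of the tangle have positive color. The list below is that of \cite[Theorem 4.1]{BW}.

\begin{theo}\label{relations}
The normalized Alexander polynomial satisfies the following relations.
\begin{enumerate}
\item[(i)] A circle of color $i>0$, with either orientation, has value $1/[i]$.
\item[(ii)] A disconnected diagram has value $0$.
\item[(iii)] A half twist of sign $\pm$ on an edge of color $i$ contributes the factor $t^{\mp i/4}$.
\item[(iv)] With $x=\min(i,j)$ and $y=\max(i,j)$,
\[
(X^\pm)=-\frac{t^{\mp(i+j)/2}}{[i][j]}\,(H_{j-i})+\frac{t^{\mp y/2}}{[x][i+j]}\,(B).
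\]
\item[(v)] Suppose that an edge of color $j$ merges with an edge of color $i$, which splits off again on the same side and closes into a loop. Erasing the loop extracts the factor $[j][i+j]$.
\item[(vi)] Suppose that an edge of color $i$ splits into two edges that merge again. Replacing this digon by one edge extracts the factor $[i]^2$.
\item[(vii)] For $i\ge j$, $\displaystyle (A_2)=\frac{[i+j]^3}{[i]}\,(A_1)+[j]^2[i+j]^2\,(A_0)$.
\item[(viii)] Let $T_1$ and $T_2$ be the trees of two merges, or of two splits, with leaves colored $i,j,k$ and middle edges colored $i+j$ and $j+k$, respectively. Then $(T_1)=\frac{[i+j]}{[j+k]}(T_2)$.
\item[(ix)] For $j\ge k\ge l$, $\displaystyle (Q_{k,l})=\frac{[j][l][i+k]}{[i+j]}\,(B)+[i+k][j-k]\,(H_{k-l})$.
\item[(x)] Erasing an edge of color $0$ that joins strands of colors $i$ and $j$ extracts the factor $[i][j]$.
\end{enumerate}
\end{theo}

In each relation, fix one tangle as a reference. Let $\rho(T)$ be the change in $\rho$ when it is replaced by $T$, and put
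\[
m(T)=d(T)\,t^{-\rho(T)/2}\prod_{v\in T}[c_v].
\]
By \eqref{Z} and \eqref{schur}, we have $(T)=m(T)\Lambda(P_T)$, where the function $\Lambda$ depends only on the rest of the diagram. Constants solve the equations, so the rows of $P_T$ sum to $1$. By Lemma \ref{node}, the sum $\sum w(b)u_b$ is the same over the entrances and over the exits.

\begin{lemma}\label{line}
Consider tangles $T$ with the same two entrances and two exits, all of positive color, and with $d(T)\neq0$. Let $\xi(T)$ be a fixed entry of $P_T$. A relation $\sum_T\mu_T\,(T)=0$ holds whenever
\[
\sum_T\mu_T\,m(T)=0\qquad\text{and}\qquad\sum_T\mu_T\,m(T)\,\xi(T)=0 .
\]
For tangles whose ends all point upward, we may instead take $\xi(T)=\det P_T$.
\end{lemma}

\begin{proof}
Write $P_T$ as the matrix in \eqref{pq}, with unknown $p$ and $q$. Let $w_1,w_2\ne0$ be the values of $w$ on the exits. Conservation of $\sum w(b)u_b$ fixes $w_1p-w_2q$, so all the $P_T$ lie on one affine line. Its direction is a matrix of rank one, so $\Lambda$ is affine along it. Every entry is an affine coordinate on the line. For upward tangles $w_1+w_2\neq0$, so $\det P_T=1-p-q$ is also a coordinate.
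\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
Relations (ii) and (iii) hold by definition. For (i), use a single auxiliary point, so that $\kappa=1/w$. Substitute $(w,\rho)=(t^{-i}-1,\,i)$ or $(1-t^i,\,-i)$ into \eqref{Z}.

For the other relations, note that a merge whose inputs have colors $x,y$ has
\begin{equation}\label{merge}
\lambda_1=t^{-y/2}\frac{[x]}{[x+y]},\qquad\lambda_2=t^{x/2}\frac{[y]}{[x+y]} .
\end{equation}
The identity $\lambda_1+\lambda_2=1$ and the same identity with $x,y$ exchanged read
\begin{equation}\label{add}
[x+y]=t^{\mp y/2}[x]+t^{\pm x/2}[y].
\end{equation}

In (v), (vi) and (viii) there is only one entrance or only one exit, so $P_T$ is determined by the row sums or by conservation. In (x) the edge of color $0$ enters its head with coefficient $0$, so $P_T$ is the identity. In these four relations it is therefore enough to compare $m(T)$. For (vi), (viii) and (x), $d(T)=1$ and $\rho(T)=0$, and the products $\prod[c_v]$ give the stated factors. For (v), a loop on the right has $d(T)=1-\lambda_2=t^{-i/2}[j]/[i+j]$ and $\rho(T)=-i$. A loop on the left has $d(T)=1-\lambda_1=t^{i/2}[j]/[i+j]$ and $\rho(T)=i$. In both cases $m(T)=[j][i+j]$.

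The tangles in (iv) and (ix) have $d(T)=1$ and $\rho(T)=0$. From \eqref{pq} and \eqref{merge} we read off the following table, whose rows are multiplicative under stacking.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
T&X^+&X^-&B&H_r\ (r\ge0)&H_r\ (r\le0)\\\hline
m(T)&1&1&[i+j]^2&[j][i+r]&[i][j-r]\\
m(T)\det P_T&-t^{-j}&-t^{i}&0&t^{-r/2}[i][j]&t^{-r/2}[i][j]
\end{array}
\]
For both relations, the second condition of Lemma \ref{line} is immediate from the last row. For (iv), we have $m(H_{j-i})=[y]^2$, and the first condition is \eqref{add}. For (ix), the first condition, divided by $[j][i+k]$, is
\[
[i+k][j-k+l]=[l][i+j]+[j-k][i+k-l].
\]
This is a case of the identity $[x][y]-[x-l][y-l]=[l][x+y-l]$.

For (vii), take $A_0$ as the reference. The cable of $A_1$ has $2j$ strands that each make a clockwise half turn, so $\rho(A_1)=-j$. The cable of $A_2$ is that of $A_1$ together with $j$ counterclockwise circles, so $\rho(A_2)=0$. The square is the only cycle of $A_2$. It enters both merges through the left input, so
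\[
d(A_2)=1-t^{-(i+j)/2}\frac{[i][j]}{[i+j]^2}\ne0 .
\]
Thus $m(A_2)=[i+j]^4d(A_2)$, $m(A_1)=t^{j/2}[i]^2$ and $m(A_0)=1$. Let $\xi$ be the coefficient of the lower left entrance in the upper left exit. By \eqref{merge},
\[
\xi(A_2)=\frac{[j]^2}{[i+j]^2\,d(A_2)},\qquad\xi(A_1)=0,\qquad\xi(A_0)=1,
\]
which gives the second condition. The first condition is
\[
[i+j]^2-t^{-(i+j)/2}[i][j]=t^{j/2}[i][i+j]+[j]^2,
\]
and follows by applying \eqref{add} twice.
\end{proof}

\subsection{The Alexander polynomial of a link}
Color a link diagram $D$ by $1$ and put $\Delta(D)=t^{\wri(D)/2}Z(D)$. This is a link invariant by Proposition \ref{moves}, and it equals $1$ on the unknot by (i). Relations (iv) and (x) give
\[
t^{\pm1/2}(X^\pm)=-t^{\mp1/2}\,(\uparrow\uparrow)+\frac{1}{[2]}\,(B).
\]
Subtracting, we obtain the Conway relation $\Delta(D_+)-\Delta(D_-)=(t^{1/2}-t^{-1/2})\Delta(D_0)$. So $\Delta(D)$ is the Conway-normalized Alexander polynomial. The next theorem shows that the relations alone suffice to define it, and completes the proof of Theorem \ref{main2}.

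\subsection{The relations determine the invariant}

\begin{theo}\label{unique}
Let $\Phi$ be a $\mathbb Q(t^{1/4})$-valued function of positively colored framed trivalent diagrams up to planar isotopy. Suppose that $\Phi$ satisfies (i)--(ix), where edges of color $0$ are erased by (x). Then $\Phi=\Delta$.
\end{theo}

\begin{proof}
The difference $\Psi=\Phi-\Delta$ satisfies (ii)--(x) and vanishes on circles. Suppose that $\Psi\ne0$. By (iii) and (iv), $\Psi$ is non-zero on some diagram with no twists or crossings.

Define the \emph{level} of a Seifert circle to be the total winding number of all the Seifert circles around a point just to its left. If there are $\nu$ circles, the levels lie between $-\nu$ and $\nu$. Among the diagrams with no twists or crossings on which $\Psi\ne0$, choose $D$ first to minimize $\nu$, then to maximize the sum of the levels, and then to minimize the number of vertices. This diagram is connected and has a vertex. Note that relations (vi), (viii) and (ix) do not change the Seifert circles.

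\smallskip
\emph{Step 1. Each region of $D$ borders at most one Seifert circle that has the region on its right.}

Suppose that a region borders two such circles. They have the same level $\ell$. Using (vi) if necessary, we may assume that both run along the region on edges of color $1$. Bring these edges together to form $A_0$, and apply (vii) with $i=j=1$. Then $\Psi$ is non-zero on the diagram containing $A_1$ or on the one containing $A_2$. In the first, the two circles have been joined into one. In the second, they have been joined into one circle of level $\ell$, and there is a new circle of level $\ell+1$. Either case contradicts the choice of $D$.

\smallskip
\emph{Step 2. At most one region is a peak}, by which we mean a region lying on the left of all its boundary edges.

The Seifert circles cut $S^2$ into $\nu+1$ domains. Cut the domains further along a segment across the cable at each vertex. The pieces are the regions of $D$ and thin strips along its edges. By Step 1, each piece lies directly to the right of at most one circle. Two pieces that meet along a cut lie to the right of the same circle, namely the one through the left end of the cut. Hence each domain lies directly to the right of at most one circle. Every circle has one domain on its right, so exactly one domain lies to the right of none. Any peak is this domain.

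\smallskip
\emph{Step 3. Contracting trees.}

Call an edge \emph{thick} if it is the output of a merge or the input of a split. Colors increase strictly along a path of merges and decrease strictly along a path of splits. So each component of the thick subgraph consists of one edge from a merge to a split, with a binary tree of merges below it and a binary tree of splits above it. Contract each component to a point. We obtain a connected plane graph $\Gamma$ with the same regions and the same peaks, in which every vertex has at least two inputs and at least two outputs.

Planar binary trees with the same ordered leaves are related by the moves in (viii). We may therefore choose the trees at each vertex of $\Gamma$ freely, and $D$ remains an extremal diagram with $\Psi(D)\ne0$.

\smallskip
\emph{Step 4. Finding a small region.}

Call an edge of $\Gamma$ a \emph{flank edge} if it is the rightmost output of its tail and the rightmost input of its head. For a region $R$, let $\beta_r(R)$ and $\beta_l(R)$ count the flank edges that have $R$ on their right and on their left, respectively. Put
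\[
\chi(R)=2\sigma(R)-2+\beta_r(R)-\beta_l(R).
\]
The graph $\Gamma$ has $|E|-|V|$ sink corners, and by Euler's formula it has $|E|-|V|+2$ regions. Also $\sum\beta_r=\sum\beta_l$. Hence $\sum_R\chi(R)=-4$.

If $\sigma(R)=0$, the boundary of $R$ is a directed cycle. Either $R$ is a peak and $\chi(R)=-2$, or $R$ lies on the right of the cycle and all its edges are flank edges. In the latter case $\chi(R)\ge0$, unless
\begin{enumerate}
\item[(a)] $R$ is bounded by a single loop and lies on its right.
\end{enumerate}

If $\sigma(R)\ge1$, the sink and source corners divide the boundary into $2\sigma(R)$ directed paths, half of which have $R$ on their left. A flank edge with $R$ on its left runs from a source corner of $R$ to a sink corner, so it is a whole path. Thus $\beta_l(R)\le\sigma(R)$. It follows that $\chi(R)\ge0$ unless $\sigma(R)=\beta_l(R)=1$ and $\beta_r(R)=0$. In a path with $R$ on its right, every edge except the first and the last is a flank edge. So the exceptional regions are of two kinds:
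\begin{enumerate}
\item[(b)] $R$ lies between a flank edge $e$ and one edge parallel to it.
\item[(c)] $R$ lies between a flank edge $e$ and a parallel path $e_1e_2$ of length two.
\end{enumerate}

In cases (a)--(c) we have $\chi(R)=-1$. Since there is at most one peak, there are at least two such regions. We choose a bounded one, $R$.

\smallskip
\emph{Step 5. Removing the region.}

In case (a), choose the trees so that the loop enters the last merge and leaves the first split of its vertex. Relation (v) then lowers $\nu$, a contradiction.

In case (b), choose the trees so that the two edges leave a common split and enter a common merge. Relation (vi) then removes two vertices, again a contradiction.

In case (c), the middle vertex of $e_1e_2$ is not an end of $e$. Otherwise $e$ would equal $e_1$ or $e_2$, and an edge of positive color would have $R$ on both sides. We can therefore choose the trees so that
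\begin{itemize}
\item $e_1$ and $e$ leave a common split,
\item $e_2$ and $e$ enter a common merge, and
\item at the middle vertex, $e_1$ enters the last merge and $e_2$ leaves the first split.
\end{itemize}
Now $R$ is the square of a tangle $Q_{k,l}$. If $k\ge l$, relation (ix) replaces this tangle by $B$ and $H_{k-l}$. If $k<l$, first use (vi) and (viii) to replace its upper rung $H_{-l}$ by $H_{-k}$ followed by $H_{k-l}$. Applying (ix) and (x) to the two lower rungs leaves either $H_{k-l}$ alone or $B$ followed by $H_{k-l}$. The latter is a multiple of $B$ by (viii) and (vi).

In both cases $\Psi(D)$ is a linear combination of values on diagrams with the same Seifert circles and fewer vertices. These values vanish by the choice of $D$, which is the final contradiction.
\end{proof}

\end{document}
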